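\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\epsilon}
\newcommand{\df}{\operatorname{def}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\CS}{\textsf{CountSketch}}

\title{Tracking the $\ell_2$ Norm with High Probability\\ in Constant Update Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An $\ell_2$ tracking algorithm reads a stream of $m$ items from $[n]$ and reports, after every item, an $\eps$-accurate estimate of the squared norm of the frequency vector. Chou, Lei and Nakkiran [APPROX 2019] achieved failure probability $\delta$ with $O(\eps^{-2}\log(1/\delta))$ words and $O(\log(1/\delta))$ update time. For $\delta=1/\poly(n)$ and constant $\eps$, Alman and Yu [SODA 2020] reduced the update time to $O(\log^{0.582}n)$. We give an algorithm with the same optimal space whose worst-case update time, including the time to report the estimate, is $O(1)$ for every $\eps$ and every $\delta\ge1/\poly(nm)$. For all smaller $\delta$ the update time is $(\log\log(1/\delta))^{O(1)}$. These bounds apply after a warm-up of $\poly(\eps^{-1}\log(1/\delta))$ updates, which are handled in $O(\log(1/\delta))$ time each. The algorithm is not a linear sketch: it uses unsigned counters to divert the few updates that need repetition.
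\end{abstract}

\section{Introduction}
In the \emph{streaming model}, items $a_1,\dots,a_m\in[n]$ arrive one at a time, and an algorithm with little memory must answer questions about them. Let $f^{(t)}_i$ count the occurrences of $i$ among the first $t$ items. Alon, Matias and Szegedy~\cite{AMS} showed how to estimate $\|f^{(m)}\|_2^2$ at the end of the stream. A \emph{tracking} algorithm must output an estimate of $\|f^{(t)}\|_2^2$ at every time $t$, and with probability $1-\delta$ all the estimates must be accurate. The permitted error is $\eps\|f^{(m)}\|_2^2$ for \emph{weak} tracking and $\eps\|f^{(t)}\|_2^2$ for \emph{strong} tracking.

We work on the standard word RAM with words of $w\ge\log(nm)$ bits. The \emph{update time} is the worst-case time to read an item and output the new estimate.

\paragraph{Update time}
Braverman et al.~\cite{BPTree} obtained weak tracking with $O(\eps^{-2}\log(1/\delta))$ words and the same bound on the update time. \CS~\cite{CCF} gives a one-shot estimate with constant update time when $\delta$ is constant~\cite{TZ}. Chou, Lei and Nakkiran~\cite{CLN} proved that it also provides weak tracking. Taking the median of independent copies, they obtained $O(\eps^{-2}\log(1/\delta))$ words and $O(\log(1/\delta))$ update time.

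This leaves the dependence on $\delta$. In the usual high-probability regime $\delta=1/\poly(n)$, the update time of~\cite{CLN} is logarithmic. For non-adaptive turnstile algorithms with polylogarithmic space, Larsen, Nelson and Nguyen~\cite{LNN} proved a lower bound of $\tilde\Omega(\sqrt{\log n})$ in this regime. Alman and Yu~\cite{AY} used buffering and fast matrix multiplication to reach update time $O(\log^{0.582}n)$, for $1/\eps\le\log^{o(1)}n$ and with $O(\log^{1.582}n)$ time to report an estimate. Their algorithm also supports deletions. We know of no faster algorithm for insertion-only streams, even for one-shot estimation.

\paragraph{Space lower bounds}
Braverman and Zamir~\cite{BZ} determined the space needed for one-shot estimation in insertion-only streams when $\delta$ is constant. Swartworth, Woodruff and Zhou~\cite{SWZ} extended their lower bound to $\Omega\bigl(\eps^{-2}\log\frac1\delta\cdot\log\frac{\eps\sqrt n}{\log(1/\delta)}\bigr)$ bits, for streams of length $\poly(n)$. Thus $O(\eps^{-2}\log(1/\delta))$ words of $\Theta(\log n)$ bits are optimal whenever $\eps^{-1}\log(1/\delta)\le n^{1/2-\Omega(1)}$.

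\paragraph{Our contributions}
We show that high success probability is compatible with constant update time and optimal space.

\begin{theorem}\label{thm:main}
Let $\eps,\delta\in(0,1/2)$. There is an algorithm that provides $(\eps,\delta)$-weak tracking on insertion-only streams using $O(\eps^{-2}\log(1/\delta))$ words. Each of the first $m_0=O((\eps^{-2}\log(1/\delta))^{16})$ updates takes $O(\log(1/\delta))$ time. Every later update takes time
\begin{enumerate}
\item[(i)] $O(1+\log(1/\delta)/w)$, which is $O(1)$ for all $\delta\ge1/\poly(nm)$.
\end{enumerate}
When $\delta<2^{-w}$, there is also such an algorithm whose later updates take time
\begin{enumerate}
\item[(ii)] $(\log\log(1/\delta))^{O(1)}$.
\end{enumerate}
If the stream is promised to have length at least $m_0$, these bounds hold for all updates.
\end{theorem}

\begin{corollary}\label{cor:strong}
For every $\eps\in(0,1/2)$ and $\delta\ge1/\poly(nm)$, $(\eps,\delta)$-strong tracking is possible with $k=O(\eps^{-2}(\log(1/\delta)+\log\log m))$ words and $O(1)$ time for every update after the first $k^{16}$.
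\end{corollary}

The ideal result would be constant time for every $\delta$, from the first update on. We do not reach it: bound (ii) is not constant, and we gain nothing on the first $m_0$ updates. A long-stream assumption was also used for constant-time $\ell_1$ heavy hitters in~\cite{BDW}. As is usual for hashing~\cite{Thorup}, we do not count initialization time (see Section~\ref{sec:hashing}).

One copy of \CS\ fails too often for two reasons. Two frequent items may collide and cancel, and a hash function of constant independence may misbehave on many infrequent items at once. Against the first problem we use \emph{unsigned} counters, centered at their mean as in~\cite{TZ}. In an insertion-only stream, frequent items cannot cancel in such a counter. They can only be hidden by a shortage of other items, and that is a lower-tail event with a sub-Gaussian bound. A filter built on these counters diverts a small fraction of the updates, and what it retains can be sketched with few repetitions, which fit in one word. Against the second problem we use hashing of gradually increasing independence~\cite{CRSW,KMN,GKM}. Fast constructions of this kind take $\poly(\log\log n)$ time per key~\cite{MRRR}. We show that on a batch of keys the costs of the stages decay geometrically, so the total is $O(1)$ per key.

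Treating frequent and infrequent items separately is an old idea~\cite{KNPW,RKA}. So are hashing a batch by multipoint evaluation~\cite{KNPW} and buffering updates to obtain worst-case bounds~\cite{KNPW,AY}.

Section~\ref{sec:prelim} collects the tools we need, and Section~\ref{sec:weak} proves Theorem~\ref{thm:main}(i). Section~\ref{sec:strong} treats strong tracking and part (ii). Section~\ref{sec:conclusion} lists open problems. The appendices contain the word-level implementation and a sampling argument.

\section{Preliminaries}\label{sec:prelim}
Logarithms are base $2$, $\|\cdot\|$ is the Euclidean norm, and $x_+=\max\{x,0\}$. The letter $C$ denotes absolute constants that may change from line to line. The word operations are addition, subtraction, multiplication, integer division, shifts, bitwise operations and drawing a random word.

We use two parameters $L$ and $k$, which will be $\Theta(\log(1/\delta))$ and $\Theta(L/\eps^2)$. Both are powers of two, $L$ exceeds a large absolute constant, and $k\ge16L$. We assume $\log k\le w$, since otherwise the whole stream lies in the warm-up.

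\subsection{$\ell_2$ tracking}
\begin{definition}
An algorithm with outputs $\hat F_1,\hat F_2,\dots$ provides \emph{$(\eps,\delta)$-weak tracking} if, for every fixed stream, with probability at least $1-\delta$ we have $|\hat F_t-\|f^{(t)}\|^2|\le\eps\|f^{(m)}\|^2$ for all $t\le m$. It provides \emph{$(\eps,\delta)$-strong tracking} if the same holds with $\eps\|f^{(t)}\|^2$ on the right.
\end{definition}

A stream is identified with its sequence of frequency vectors, and a vector without a time index is the final one. Note that $m\le\|f\|^2$. Also, if $x$ is any insertion-only stream and $t\le t'$, then
\begin{equation}\label{eq:monotone}
\|x^{(t')}-x^{(t)}\|^2\le\|x^{(t')}\|^2-\|x^{(t)}\|^2 .
\end{equation}

\subsection{\CS\ and hashing}\label{sec:hashing}
We use the main theorem of~\cite{CLN} as a subroutine.

\begin{lemma}[\cite{CLN}]\label{lem:CLN}
The median of $O(L)$ copies of \CS\ uses $O(k)$ words and $O(L)$ update time. With probability $1-2^{-L}$, its error at all times is $O(\sqrt{L/k})\|f\|^2$.
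\end{lemma}

We also need three facts about hashing.
\begin{itemize}
\item[(H1)] For constant $p$, take a random polynomial of degree less than $p$ modulo $2^{\binom p2\ell+\ell'}$ and keep the top $\ell'$ bits of its value. This is a $p$-wise independent map from $\ell$ bits to $\ell'$ bits~\cite{Dietz}. Throughout, $p$-wise independence includes uniformity.
\item[(H2)] Over a field, a polynomial of degree less than $p$ can be evaluated at $p$ points by a branch-free program of $O(p\log^3p)$ additions, subtractions and multiplications~\cite[Chapter 10]{GG}.
\item[(H3)] For each constant $c$, there is a $k^{\Omega(1)}$-wise independent map $[k^c]\to[k]$ that uses $O(k)$ words and $O(1)$ time~\cite{Siegel,Thorup}.
\end{itemize}
The construction in (H3) contains a fixed table that depends only on $k$ and $c$. It can be found once by exhaustive search, and we count it in the space. We use (H3) only when $\log k>w^{1/4}$.

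\subsection{Concentration inequalities}
Write $\|X\|_{L_p}=(\E|X|^p)^{1/p}$. The following are standard; $p\ge2$, and the $X_i$ are independent.
\begin{itemize}
\item \emph{Bernstein.} If $\E X_i=0$, $|X_i|\le M$ and $\sum\E X_i^2\le\nu^2$, then $\|\sum X_i\|_{L_p}\le C(\sqrt p\,\nu+pM)$.
\item \emph{Hanson--Wright~\cite{RV}.} If $\E X_i=0$ and $|X_i|\le2$, then $\|\sum_{i\ne j}A_{ij}X_iX_j\|_{L_p}\le Cp\|A\|_F$.
\item \emph{Yurinskii~\cite{Yur}.} If the $X_i$ take values in a normed space, $\|X_i\|\le M$ and $\sum\E\|X_i\|^2\le\nu^2$, then $\|\sum X_i\|\le\E\|\sum X_i\|+C(\sqrt p\,\nu+pM)$ with probability $1-e^{-p}$.
\end{itemize}
For even $p$, the first two need only $p$-wise and $2p$-wise independence, respectively. The next lemma is a form of the deletion method of Janson and Ruci\'nski~\cite{JR}.

\begin{lemma}\label{lem:delete}
Let $X_e\ge0$ be random variables indexed by sets $e$. Suppose that $\E\prod_{i\le s}X_{e_i}\le\prod_{i\le s}\mu_{e_i}$ for all pairwise disjoint $e_1,\dots,e_s$. Then with probability $1-\Lambda^{-s}$ there is a union $J$ of fewer than $s$ of the sets such that $\sum_{e\cap J=\emptyset}X_e\le\Lambda\sum_e\mu_e$.
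\end{lemma}
\begin{proof}
If there is no such $J$, the sum of $\prod X_{e_i}$ over ordered $s$-tuples of disjoint sets exceeds $(\Lambda\sum\mu_e)^s$, as we see by summing over $e_s,\dots,e_1$ in turn. Its expectation is at most $(\sum\mu_e)^s$.
\end{proof}

\begin{lemma}\label{lem:robust}
Let $Y_b(t)$ be independent processes, and let $\|Y\|_\infty=\max_t|Y(t)|$. Suppose that $\E\|\sum_bY_b\|_\infty^2\le\nu^2$ and $\sum_b\E\|Y_b\|_\infty^2\le\nu^2$. For $\Lambda\ge8$, with probability $1-3\Lambda^{-s}$ there is a set $J$ of at most $2s$ indices such that
\[
\Bigl\|\sum_{b\notin J}Y_b\Bigr\|_\infty\le C\Lambda\sqrt s\,\nu
\qquad\text{and}\qquad
\sum_{b\notin J}\|Y_b\|_\infty^2\le\Lambda\nu^2 .
\]
\end{lemma}
\begin{proof}
Let $M=\nu\sqrt{e\Lambda/s}$ and $J'=\{b:\|Y_b\|_\infty>M\}$. Then $\Pr[|J'|\ge s]\le(\nu^2/M^2)^s/s!\le\Lambda^{-s}$ and $\E\|\sum_{b\notin J'}Y_b\|_\infty\le\nu+\nu^2/M$. Yurinskii's inequality with $p=s\ln\Lambda$ gives the first bound for $J'$. Lemma~\ref{lem:delete} gives the second after deleting at most $s$ more indices. This changes the first sum by at most $sM$.
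\end{proof}

\subsection{Chaining for streams}
We will sketch a stream twice, and the output of the first sketch is not monotone. We therefore replace the nets of~\cite{BPTree,CLN} by a variation norm. For a sequence $y$ with $y(0)=0$, let
\[
\|y\|_v=\sup_{t_0<t_1<\cdots}\Bigl(\sum_a|y(t_{a+1})-y(t_a)|^3\Bigr)^{1/3}.
\]
Then $\|y\|_\infty\le\|y\|_v$, with equality when $y$ is nondecreasing.

\begin{lemma}\label{lem:chain}
Let $\sigma$ be a vector of $8$-wise independent signs.
\begin{enumerate}
\item[(a)] If $x^{(t)}$ is coordinatewise nondecreasing and $x^{(0)}=0$, then $\E\|\langle\sigma,x^{(\cdot)}\rangle\|_v^4\le C\|x\|^4$.
\item[(b)] For fixed sequences $y_\alpha,z_\alpha$ starting at $0$, and any set $\mathcal P$ of ordered pairs of distinct indices,
\[
\E\Bigl\|\sum_{(\alpha,\beta)\in\mathcal P}\sigma_\alpha\sigma_\beta\,y_\alpha z_\beta\Bigr\|_\infty^2\le C\sum_{(\alpha,\beta)\in\mathcal P}\|y_\alpha\|_v^2\|z_\beta\|_v^2 .
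\]
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Interpolate linearly and change time so that $\|x^{(t)}\|^2=t\|x\|^2$ for $t\in[0,1]$. Let $X(t)=\langle\sigma,x^{(t)}\rangle$ and $X_j(t)=X(2^{-j}\lfloor2^jt\rfloor)$. By~\eqref{eq:monotone}, each of the $2^j$ increments $\Delta_a$ of $X$ over dyadic intervals of length $2^{-j}$ has $\E\Delta_a^4\le3\cdot4^{-j}\|x\|^4$. The nonzero steps of $X_j-X_{j-1}$ take values among these increments. Hence
\[
\|X_j-X_{j-1}\|_v\le2\Bigl(\sum_a|\Delta_a|^3\Bigr)^{1/3}\le2\cdot2^{j/12}\Bigl(\sum_a\Delta_a^4\Bigr)^{1/4},
\]
which has $L_4$ norm $O(2^{-j/6}\|x\|)$. Now sum over $j$, noting that $\|X_0\|_v=|X(1)|$.

(b) Let $X(t)$ be the sum and let $A(t)=(y_\alpha(t)z_\beta(t))_{\mathcal P}$. Let $\mu(t,t')$ be the cube of the variation of $A$ on $[t,t']$, with increments measured in the Frobenius norm. Then $\mu$ is superadditive, and $\E|X(t')-X(t)|^4\le C\mu(t,t')^{4/3}$ by Hanson--Wright. M\'oricz's maximal inequality~\cite{Moricz} states that these two conditions imply $\E\|X\|_\infty^4\le C\mu(0,m)^{4/3}$. Finally, Minkowski's inequality gives $\mu(0,m)^{2/3}\le\sum_{\mathcal P}\|y_\alpha z_\beta\|_v^2$, and $\|y_\alpha z_\beta\|_v\le2\|y_\alpha\|_v\|z_\beta\|_v$.
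\end{proof}

\section{Filtering provides weak tracking in constant time}\label{sec:weak}
\begin{theorem}\label{thm:const}
Let $L\le w$. There is an algorithm with $O(k)$ words and $O(1)$ update time such that, for every stream and every $F\ge\max\{\|f\|^2,k^{16}\}$, with probability $1-2^{-\Omega(L)}$ its error at all times is $O(F\sqrt{L/k})$.
\end{theorem}

The algorithm is not given $F$. Theorem~\ref{thm:main}(i) follows quickly. Take $L=\Theta(\log(1/\delta))$ and $k=\Theta(L/\eps^2)$ with large constants. During the first $k^{16}$ updates, also run the algorithm of Lemma~\ref{lem:CLN} and report its answers. If $m\ge k^{16}$, we may take $F=\|f\|^2$, so the new algorithm is accurate at all times. If $L>w$, use the median of $O(L/w)$ independent copies, each with parameter $L'=\Theta(w)$.

\subsection{Proof of Theorem~\ref{thm:const}}
Fix $F$, and let $d$ be a power of two with $\log^4L\le d\le L$. Put
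\[
V=F/k,\qquad s=L/d,\qquad q=k/d,\qquad \Sigma=F/\sqrt q .
\]
The target error is $F\sqrt{L/k}=\sqrt s\,\Sigma$.

We first specify the hash function. Let $P=C_0(L+\log k)$ for a large absolute constant $C_0$. We call the elements of $[k]$ \emph{cells}. Means of functions on $[k]$ are taken under the uniform distribution.

\begin{definition}\label{def:bernstein}
A random map $h:[n]\to[k]$ is a \emph{Bernstein hash} if it is $4$-wise independent and has the following property. Let $L\le p\le P$, and let $I$ be a set of at most $p$ items. For each $y\in[k]^I$, let $\phi^y_i:[k]\to[-M,M]$, $i\notin I$, be functions of mean zero with $\sum_i\E(\phi_i^y)^2\le\nu^2$. Then, with $y=h|_I$,
\[
\Pr\Bigl[\Bigl|\sum_{i\notin I}\phi^{y}_i(h(i))\Bigr|>C(\sqrt p\,\nu+pM)\Bigr]\le2^{-p}.
\]
\end{definition}

Every $4P$-wise independent map is a Bernstein hash, by Bernstein's inequality conditioned on $h|_I$. We need a faster one.

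\begin{lemma}\label{lem:hash}
If $L\le w$, there is a Bernstein hash that can be evaluated on any $k$ items in $O(k)$ time and $O(k)$ words.
\end{lemma}

Algorithm~\ref{alg:filter} splits the stream as $f=r+c$, where $r$ consists of the \emph{retained} updates and $c$ of the \emph{hot} ones. Apart from evaluating $h$, it takes constant time per update, because marks can be erased by changing a version number.

\begin{algorithm}[ht]
\caption{The filter}\label{alg:filter}
\begin{algorithmic}[1]
\State Sample a Bernstein hash $h$. Set $\lambda\gets1$. All cells are unmarked and have count $0$.
\For{$t=1,2,\dots$}
\State Add $1$ to the count of the cell $b=h(a_t)$. If this count exceeds $t/k+\lambda$, mark $b$.
\State Label the update \emph{hot} if $b$ is marked, and \emph{retained} otherwise.
\State If more than $kd^{-1/3}$ cells are marked, double $\lambda$ and erase all marks.
\EndFor
\end{algorithmic}
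\end{algorithm}

\begin{definition}
Given a partition of $[n]$, let $\rho_b$ and $\gamma_b$ be the squared norms of $r$ and $f$ restricted to part $b$. The split $f=r+c$ is \emph{balanced} for this partition if there is a set $J_0$ of at most $s$ parts with
\[
\sum_{b\in J_0}\sqrt{\rho_b\gamma_b}=O(\sqrt s\,\Sigma)\qquad\text{and}\qquad\sum_{b\notin J_0}\rho_b\gamma_b=O(\Sigma^2).
\]
\end{definition}

The two key lemmas say that the filter produces a balanced split with few hot updates, and that a balanced split is easy to sketch.

\begin{lemma}\label{lem:filter}
With probability $1-2^{-\Omega(L)}$, the split made by the filter is balanced for the cells of $h$. Moreover, for any fixed substream of length $m'$, with probability $1-2^{-\Omega(L)}$ at most $d^{-1/4}m'+F^{2/3}$ of its updates are hot.
\end{lemma}

\begin{lemma}\label{lem:estimate}
Let $L\le w$ and $L^{1/4}\le d<2L^{1/4}$. Fix $h:[n]\to[k]$ and a split that is balanced for its cells. There is an algorithm that receives each update with its cell and label, and uses $O(k)$ words and $O(1)$ update time. With probability $1-2^{-\Omega(L)}$, it tracks $\|f^{(t)}\|^2-\|c^{(t)}\|^2$ with error $O(\sqrt s\,\Sigma)$ and a delay of $O(k^2)$ updates.
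\end{lemma}

A short stream can be handled by sampling, as we show in Appendix~\ref{app:short}.

\begin{lemma}\label{lem:short}
There is an algorithm with $O(k)$ words and $O(1)$ update time that does the following, with probability $1-2^{-\Omega(L)}$, on any stream $c$ with $\|c\|^2\le F$ and length at most $F/L$. It tracks $\|c^{(t)}\|^2$ with error $O(\sqrt s\,\Sigma)$ and a delay of $O(L)$ updates.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:const}]
Choose $d$ as in Lemma~\ref{lem:estimate}, and run $20$ independent filters in series. The first reads $f_0=f$, and the hot stream $f_{j+1}$ of each filter is the input of the next. Each filter hashes its input in batches of $k$, spreading the work for one batch over the arrival of the next. By Lemma~\ref{lem:filter}, with probability $1-2^{-\Omega(L)}$ all the splits are balanced and the length of $f_{20}$ is at most $L^{-5/4}F+20F^{2/3}\le F/L$. We have
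\[
\|f\|^2=\sum_{j<20}\bigl(\|f_j\|^2-\|f_{j+1}\|^2\bigr)+\|f_{20}\|^2
\]
at every time. Estimate the differences by Lemma~\ref{lem:estimate} and the last term by Lemma~\ref{lem:short}, using fresh randomness. Each estimate misses the last $O(k^2)$ updates of its stream. They change its value by $O(k^2\sqrt F)=O(F/k)$.
\end{proof}

\subsection{Analysis of the filter}
For a nonnegative vector $\Delta$, define the \emph{deficit} of cell $b$ as
\[
\df_b(\Delta)=\sum_i\Delta_i\bigl(1/k-\one[h(i)=b]\bigr).
\]
Call item $i$ \emph{small} if $f_i\le\sqrt V$, and let $x$ be the substream of small items. Put
\[
D_b=\max_{t\le t'}\df_b(x^{(t')}-x^{(t)}),\qquad
\xi_b=D_b^2+\sum_{h(i)=b}x_i^2,\qquad
\omega_b=\min\Bigl\{1,\frac{L\gamma_b}F+\frac Lk\Bigr\}.
\]

\begin{lemma}\label{lem:defect}
With probability $1-2^{-\Omega(L)}$ we have $\sum_b\omega_b(\xi_b-CV\log L)_+\le CLV$.
\end{lemma}
\begin{proof}
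We start with a one-sided bound that does not involve $M$. Let $p$ and $I$ be as in Definition~\ref{def:bernstein}. Let $\psi_i\ge0$, $i\in[n]$, be functions on $[k]$ that may depend on $h|_I$ and satisfy $\sum_i\E\psi_i^2\le\nu^2$. Then with probability $1-2^{-p}$,
\begin{equation}\label{eq:onesided}
\sum_i\bigl(\E\psi_i-\psi_i(h(i))\bigr)\le C\sqrt p\,\nu .
\end{equation}
Indeed, the items in $I$ contribute at most $\sum_{i\in I}\E\psi_i\le\sqrt p\,\nu$. Truncating the other functions at $M=\nu/\sqrt p$ lowers their total mean by at most $\nu^2/M=\sqrt p\,\nu$. Then center them and apply Definition~\ref{def:bernstein}.

\emph{A few cells.} Fix a set $B_0$ of at most $L$ cells and a set $I$ of at most $L$ items, and let $B=B_0\cup h(I)$. Put $p^*=2L+4\log k$. We claim that for $L\le p\le p^*$,
\begin{equation}\label{eq:few}
Z:=\sum_{b\in B}(\xi_b-CV\log L)_+\le CpV\quad\text{with probability }1-O(2^{-p}).
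\end{equation}
Let $\kappa=\min\{2L,\lceil p/\log L\rceil\}$. It suffices to show that any $\kappa$ or fewer cells of $B$ have $\sum\xi_b\le CpV$. Then every cell of $B$ outside the top $\kappa$ has $\xi_b\le CV\log L$. All the exponents used below are $O(p^*)$, and hence at most $P$.

Definition~\ref{def:bernstein}, applied to the centered functions $x_i^2\one[\,\cdot\in B]$, gives $\sum_{h(i)\in B}x_i^2\le CpV$. Here the mean is at most $2LV$, we may take $M=V$ and $\nu^2=2LV^2$, and the items of $I$ add at most $LV$.

For the deficits, interpolate and change time so that $\|x^{(t)}\|^2=t\|x\|^2$ on $[0,1]$. Every interval is the union of one \emph{coarse} interval, with endpoints in $\frac1L\mathbb Z$, and at most two dyadic intervals of length $2^{-j}$ for each $j>\log L$. Deficits add over these pieces.

By~\eqref{eq:monotone}, an increment $\Delta$ over an interval of length $2^{-j}$ has $\|\Delta\|^2\le2^{-j}F$. Let $j^*=16(p+\log k)$. For $j\le j^*$, apply~\eqref{eq:onesided} with exponent $2p+2j$. With probability $1-O(2^{-p})$, all the dyadic deficits at these levels in cells of $B$ are at most $C\sqrt{(p+j)2^{-j}V}$. For $j>j^*$, $4$-wise independence gives $\sum_b\E\df_b(\Delta)^4\le4\|\Delta\|^4$. So all deficits at level $j$ are at most $2^{-j/8}\sqrt F$, except with probability $4\cdot2^{-j/2}$. Summing over $j>\log L$, the dyadic pieces contribute $O(\sqrt{pV/L})$ to each $D_b$, and hence $O(pV)$ to $\sum_{b\in B}D_b^2$.

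For the coarse pieces, consider the following tests. Choose at most $\kappa$ members $e$ of $B_0\cup I$, each naming a cell $b_e$. For each, choose a coarse increment $\Delta_e$ and a weight $\alpha_e\ge0$ that is a multiple of $1/(2\sqrt\kappa)$, subject to $\sum\alpha_e^2\le1$. Put $\psi_i=\sum_e\alpha_e\Delta_{e,i}\one[\,\cdot=b_e]$ if the cells $b_e$ are distinct, and $\psi_i=0$ otherwise. Then $\sum_i\E\psi_i^2\le V$. There are $L^{O(\kappa)}=2^{O(p)}$ tests. By~\eqref{eq:onesided}, with probability $1-2^{-p}$ every test on distinct cells satisfies $\sum_e\alpha_e\df_{b_e}(\Delta_e)\le C\sqrt{pV}$. Every nonnegative vector $D$ of length at most $\kappa$ has $\langle\alpha,D\rangle\ge\|D\|/2$ for some allowed $\alpha$, obtained by rounding down $D/\|D\|$. Taking $D$ to be the vector of largest coarse deficits proves~\eqref{eq:few}.

\emph{Averaging.} Apply~\eqref{eq:few} to single cells with $p=p^*$. It shows that the event $\mathcal E=\{\max_b\xi_b\le k^2V\}$ fails with probability $O(2^{-2L})$. On $\mathcal E$ we have $Z\le k^3V$. Summing~\eqref{eq:few} over $2L\le p\le p^*$ therefore gives
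\[
\E\bigl[(Z-2CLV)_+\one_{\mathcal E}\bigr]=O(2^{-2L}V).
\]
Now let $B_0$ consist of $L$ independent uniform cells. Let $I$ consist of $L$ independent draws, each giving item $i$ with probability $f_i^2/F$ and nothing with the remaining probability. For fixed $h$, cell $b$ lies in $B$ with probability at least $\omega_b/4$. So the average $\bar Z$ of $Z$ over $B_0$ and $I$ is at least a quarter of the sum in the lemma. By Jensen's inequality, the last display also holds for $\bar Z$. Markov's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:filter}]
Assume the conclusion of Lemma~\ref{lem:defect}. Since $\omega_b\ge L/k$, it gives $\sum_bD_b^2=O(kV\log L)$. Items that are not small occur at most $F/\sqrt V=k\sqrt V$ times in total. So the deficit of the whole stream in cell $b$, on any interval, is at most $D_b+\sqrt V$.

Let $E_b(t)=-\df_b(f^{(t)})$, which is the count of $b$ minus $t/k$. Then
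\[
-D_b-\sqrt V\le E_b(t)\le E_b(m)+D_b+\sqrt V,\qquad\text{and}\qquad\sum_bE_b(m)=0 .
\]
It follows that
\begin{equation}\label{eq:osc}
\sum_b\bigl(\max_tE_b(t)-\min_tE_b(t)\bigr)=O(k\sqrt{V\log L}).
\end{equation}
Since $E_b(0)=0$, the number of cells in which $E_b$ ever exceeds $\sqrt{dV}$ is $O(k\sqrt{(\log L)/d})$, which is at most $kd^{-1/3}$. Hence $\lambda\le2\sqrt{dV}$ throughout.

\emph{Few updates are hot.} The doublings of $\lambda$ divide time into $O(\log F)$ epochs. In each epoch at most $kd^{-1/3}+1$ cells are marked. Bound~\eqref{eq:osc} also holds for the given substream, with probability $1-2^{-\Omega(L)}$, by the same argument. During an epoch, a cell receives a $1/k$ fraction of the substream's updates in that epoch, plus at most its term in~\eqref{eq:osc}. So the number of hot updates in the substream is at most
\[
2d^{-1/3}m'+O(k\sqrt{V\log L}\,\log F)\le d^{-1/4}m'+F^{2/3}.
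\]

\emph{The split is balanced.} Let $t$ be the time of the last retained update in cell $b$, so that $E_b(t)\le2\sqrt{dV}$. By time $t$, the items of $b$ that are not small have therefore occurred at most $2\sqrt{dV}+D_b+\sqrt V$ times in total. Consequently $\rho_b\le C(dV+\xi_b)$. As $d\ge\log L$, Lemma~\ref{lem:defect} gives a constant $C_1$ with
\[
\sum_b\omega_b(\rho_b-C_1dV)_+\le C_1LV .
\]
Let $J_0$ be the set of cells with $\gamma_b\ge F/L$ and $\rho_b\ge2C_1dV$. These have $\omega_b=1$, so $|J_0|\le s$ and $\sum_{J_0}\rho_b\le2C_1LV$. By Cauchy--Schwarz, $\sum_{J_0}\sqrt{\rho_b\gamma_b}=O(\sqrt{LVF})=O(\sqrt s\,\Sigma)$. Cells with $\gamma_b<F/L$ have $\gamma_b\le\omega_bF/L$. Thus
\[
\sum_{b\notin J_0}\rho_b\gamma_b\le2C_1dVF+\frac FL\sum_b\omega_b(\rho_b-C_1dV)_+=O(dVF)=O(\Sigma^2).\qedhere
\]
\end{proof}

\subsection{Analysis of the estimator}
Let $g=f+c$. Then $\|f\|^2-\|c\|^2=\langle r,g\rangle$ at all times, both $r$ and $g$ are nondecreasing, and $g\le2f$. We estimate this inner product in two steps. The second step is stated separately because we use it again in Section~\ref{sec:strong}.

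Suppose that indices $\alpha$ are partitioned into cells, and that $y_\alpha,z_\alpha$ are fixed sequences starting at $0$. Put
\[
A_b=\sum_{\alpha\in b}\|y_\alpha\|_v^2,\qquad B_b=\sum_{\alpha\in b}\|z_\alpha\|_v^2,\qquad W_b=\sum_{\alpha\in b}y_\alpha z_\alpha .
\]
A \emph{repetition} sends the cells to $q$ \emph{groups} by a random map $H$, under which any $s$ disjoint pairs of cells all collide with probability at most $(2/q)^s$. It uses signs $\tau_\alpha$ that, given $H$, are $8$-wise independent within each group and independent across groups. For each group $G$ it computes
\[
X_G=\Bigl(\sum_{\alpha\in G}\tau_\alpha y_\alpha\Bigr)\Bigl(\sum_{\alpha\in G}\tau_\alpha z_\alpha\Bigr).
\]
Its output is the sum of the $X_G$, omitting the $16s$ of largest absolute value.

\begin{lemma}\label{lem:trim}
Suppose that, outside a set $J_1$ of at most $4s$ cells, we have $\sum A_b=O(F)$, $\sum B_b=O(F)$ and $\sum A_bB_b=O(\Sigma^2)$. Then with probability $1-2^{-L}$, the median of $d$ independent repetitions is within $O(\sqrt s\,\Sigma)$ of $\sum_{b\notin J_1}W_b(t)$ at all times.
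\end{lemma}
\begin{proof}
We show that one repetition fails with probability at most $2^{-4s}$. Then half of them fail with probability at most $2^d2^{-2L}\le2^{-L}$.

Apply Lemma~\ref{lem:delete} with $\Lambda=64$ to pairs of cells outside $J_1$. After deleting a set $J_2$ of at most $2s$ more cells, the sum of $A_bB_{b'}$ over colliding pairs $b\neq b'$ is $O(F^2/q)$. Let $A_G$ and $B_G$ be the sums over the cells of $G$ outside $J_1\cup J_2$. Then $\sum_GA_GB_G=O(\Sigma^2)$.

For a group with no cell in $J_1\cup J_2$, write $X_G=\sum_{b\in G}W_b+Y_G$. The first term is at most $\sqrt{A_GB_G}$ in absolute value. The $Y_G$ are independent sums of the form in Lemma~\ref{lem:chain}(b). So Lemma~\ref{lem:robust} applies to them with $\nu=O(\Sigma)$ and $\Lambda=64$.

Let $\mathcal J$ consist of the groups that it removes and the groups that meet $J_1\cup J_2$, so that $|\mathcal J|\le8s$. By Cauchy--Schwarz, the terms $W_b$ with $b\notin J_1$ that lie in these groups total $O(\sqrt s\,\Sigma)$. Thus, with probability $1-4\cdot64^{-s}\ge1-2^{-4s}$, at all times
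\[
\Bigl|\sum_{G\notin\mathcal J}X_G-\sum_{b\notin J_1}W_b\Bigr|=O(\sqrt s\,\Sigma)\qquad\text{and}\qquad\sum_{G\notin\mathcal J}X_G^2=O(\Sigma^2).
\]
The omitted terms outside $\mathcal J$ total $O(\sqrt s\,\Sigma)$ in absolute value. There are at least $8s$ of them, so each term that is not omitted is $O(\Sigma/\sqrt s)$. In particular, the terms of $\mathcal J$ that are not omitted total $O(\sqrt s\,\Sigma)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:estimate}]
Each cell $b$ has its own independent randomness, stored in $O(1)$ words. A pairwise independent function divides its items into $2^d$ \emph{subcells} $\alpha$. An $8$-wise independent function assigns a seed to each subcell, and that seed generates $8$-wise independent signs $\sigma_i$ for the items of the subcell. Given the subcells, any eight of them thus have independent seeds, and all the signs are $8$-wise independent. Put
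\[
y_\alpha(t)=\sum_{i\in\alpha}\sigma_ir_i^{(t)},\qquad z_\alpha(t)=\sum_{i\in\alpha}\sigma_ig^{(t)}_i .
\]
These sequences are not stored. We feed them to the $d$ repetitions of Lemma~\ref{lem:trim}. Appendix~\ref{app:estimator} shows how to do so in constant time, with delay $O(k^2)$. It remains to find $J_1$, with probability $1-2^{-\Omega(L)}$.

\emph{The variation norms.} Let $\nu_\alpha$ be the variation norm of $y_\alpha$ after the item of $\alpha$ with the largest $r_i$ is removed. Let $\rho'_\alpha$ be the sum of $r_i^2$ over the remaining items. Then $A_b\le2\rho_b+2\sum_{\alpha\in b}\nu_\alpha^2$. Given the subcells, the $\nu_\alpha$ are pairwise independent, and $\E\nu_\alpha^4\le C(\rho'_\alpha)^2$ by Lemma~\ref{lem:chain}(a). So $\sum_{\alpha\in b}\nu_\alpha^2$ has conditional mean $O(\rho_b)$ and conditional variance $O(\sum_{\alpha\in b}(\rho'_\alpha)^2)$. Since $(\rho'_\alpha)^2\le\sum_{i\ne i'\in\alpha}r_i^2r_{i'}^2$, the expectation of this variance is $O(2^{-d}\rho_b^2)$. The same argument applies to $z_\alpha$. Therefore
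\[
A_b\le C\rho_b(1+e_b),\qquad B_b\le C\gamma_b(1+e_b),
\]
for independent variables $e_b\ge0$ with $\E e_b^2=O(2^{-d})$.

Apply Lemma~\ref{lem:delete} with $\Lambda=2^d$ to the variables $(\gamma_b/F+\rho_b\gamma_b/\Sigma^2)e_b^2$, $b\notin J_0$. With probability $1-2^{-L}$, their sum is $O(1)$ after deleting at most $s$ cells. Since $\rho_b\le\gamma_b$, the remaining cells satisfy the three hypotheses of Lemma~\ref{lem:trim}.

\emph{The inner product.} Let $N_b=W_b-\sum_{h(i)=b}r_ig_i$. This is the sum of $\sigma_i\sigma_{i'}r_ig_{i'}$ over ordered pairs of distinct items in a common subcell of $b$. The $N_b$ are independent. By Lemma~\ref{lem:chain}(b), those with $b\notin J_0$ satisfy the hypothesis of Lemma~\ref{lem:robust} with $\nu=O(2^{-d/2}\Sigma)$. Take $\Lambda=2^{d/2}$. With probability $1-3\cdot2^{-L/2}$, after deleting at most $2s$ cells we have $\|\sum N_b\|_\infty=O(\sqrt s\,\Sigma)$ and $\sum\|N_b\|_\infty^2=O(\Sigma^2)$. By the second bound, the first survives the deletion of $s$ more cells.

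Let $J_1$ be the union of $J_0$ and the two deleted sets. Its cells contribute at most $2\sum_{J_1}\sqrt{\rho_b\gamma_b}=O(\sqrt s\,\Sigma)$ to $\langle r,g\rangle$, because the split is balanced. So $\sum_{b\notin J_1}W_b$ is within $O(\sqrt s\,\Sigma)$ of $\langle r,g\rangle$ at all times.
\end{proof}

\subsection{Construction of the hash function}\label{sec:construct}
Identify $[k]$ with the group $\F_2^{\log k}$. We shorten the name of an item in $N$ stages. Let $\ell^*=\lceil3000\max\{\log k,w^{1/4}\}\rceil$ and $\ell_j=8^{N-j}\ell^*$, where $N\ge1$ is the least integer for which $\ell_1\ge P$. Put $\ell_0=\max\{\ell_1,\lceil\log n\rceil\}$ and $p_j=200\lceil P/\ell_j\rceil$. Then
\begin{equation}\label{eq:R}
R:=\sum_jp_j\le200+500P/\ell^*,\qquad\text{so}\qquad R=O(L)\quad\text{and}\quad k^{3R}\le2^P .
\end{equation}

Stage $j$ evaluates a random polynomial of degree less than $2p_j$ at the current name, modulo a prime between $2^{4\ell_{j-1}}$ and $2^{4\ell_{j-1}+1}$. The low bits of the result give a new name of $\ell_j$ bits and a shift in $\F_2^{\log k}$. Let $u(i)$ be the final name of item $i$. Let $\eta(i)$ be the sum of its $N$ shifts and of $\eta_0(i)$, where $\eta_0$ is a separate $4$-wise independent function. We set
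\[
h(i)=\eta(i)+T(u(i)),
\]
where $T$ is a $4P$-wise independent function on $\ell^*$-bit names. The running time is analyzed in Appendix~\ref{app:hash}. Here we show that $h$ is a Bernstein hash.

Fix a nontrivial character $\chi$ of $\F_2^{\log k}$. Stage $j$ defines a \CS\ matrix: it moves each coordinate to its new name, with the sign that $\chi$ gives to its shift. Let $\Pi_\chi$ be the product of these $N$ matrices.

\begin{lemma}\label{lem:stages}
Each of the following holds with probability $1-3N2^{-3P}$.
\begin{enumerate}
\item[(a)] In a fixed list of at most $k^{22}$ distinct items, fewer than $R$ share their final name with an earlier item of the list.
\item[(b)] For fixed $x$ with $\|x\|\le1$ and $\|x\|_\infty\le k^{-10}$, we have $\|\Pi_\chi x\|\le\|x\|+k^{-5}$ and $\|\Pi_\chi x\|_\infty\le k^{-5}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider one stage, with matrix $\Pi$, and write $p=p_j$ and $K=2^{\ell_j}$. Then $K\ge k^{3000}$, $200\le p\le k^2$ and $K^{-p/64}\le2^{-3P}$. Each new name has probability at most $2/K$.

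In a list of at most $4K^{1/4}$ inputs, call an input \emph{late} if it gets the same name as an earlier one. There are at most $(16K^{1/2})^p$ ways to choose $p$ late inputs and an earlier partner for each. The chosen pairs form a forest, so they all collide with probability at most $(2/K)^p$. Hence there are fewer than $p$ late inputs, except with probability $K^{-p/4}$. Summing over the stages proves (a).

For (b), let the stage act on a fixed $x$ with $\|x\|\le2$. We show that with probability $1-3K^{-p/64}$ we can write $\Pi x=y+e$, where
\begin{equation}\label{eq:stage}
\|y\|\le\|x\|+K^{-1/40},\qquad\|y\|_\infty\le\|x\|_\infty+K^{-1/40},\qquad\|e\|_1\le2p\|x\|_\infty+K^{-1/40}.
\end{equation}
Given its new name, the sign of a coordinate has mean at most $\zeta=2^{-\ell_{j-1}}$ in absolute value. Subtract these means from the signs and put their contribution in $e$. Its $\ell_1$ norm is at most $\zeta\|x\|_1\le2K^{-1/2}$. The centered signs $\sigma_i$ satisfy $|\sigma_i|\le1+\zeta$.

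Call coordinate $i$ \emph{high} if $|x_i|>K^{-1/8}$, and \emph{low} otherwise. There are at most $4K^{1/4}$ high coordinates, so we may assume that fewer than $p$ of them are late among the high coordinates. Put these in $e$ as well. For a name $v$, let $S_v$ be the sum of $\sigma_ix_i$ over the low coordinates sent to $v$, and let $\mu_v$ be the sum of their $x_i^2$. Let $Q$ be the sum of $\sigma_i\sigma_{i'}x_ix_{i'}$ over colliding pairs of distinct coordinates that are not both high.

The $p$th moments of $S_v$ and $Q$ are the same as under full independence, so we compute them in that model. Bernstein's inequality gives $\|\mu_v\|_{L_p}\le CpK^{-1/4}$, and hence $\|\max_v\mu_v\|_{L_p}\le K^{-1/5}$. Given the names, the variance of $S_v$ and the squared Frobenius norm of the form $Q$ are both $O(\max_v\mu_v)$. By Bernstein and Hanson--Wright, $S_v$ and $Q$ therefore have $L_p$ norm at most $CpK^{-1/10}\le K^{-1/12}$. So $|Q|$ and all the $|S_v|$ are at most $K^{-1/16}$, except with probability $(K+1)K^{-p/48}\le2K^{-p/64}$.

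The high coordinates left in $y$ have distinct names, which gives the bound on $\|y\|_\infty$. The off-diagonal part of $\|y\|^2$ is $Q$ minus the cross terms of the late coordinates, and those total $O(pK^{-1/16})$. This proves~\eqref{eq:stage}.

Apply~\eqref{eq:stage} to the $y$-part at each stage in turn. The later stages do not increase the $\ell_1$ norms of the $e$-parts. These total at most $4Rk^{-10}+Nk^{-20}\le k^{-6}$, and (b) follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:hash}]
The term $\eta_0$ makes $h$ $4$-wise independent. Now condition on $\eta_0$, and consider functions as in Definition~\ref{def:bernstein}. After dividing by $\nu+\sqrt pM$, we may assume that $\nu\le1$ and $M\le1/\sqrt p$. We must show that the sum is $O(\sqrt p)$.

First fix $y$ and drop it from the notation. Call $i\notin I$ \emph{big} if $\|\phi_i\|_\infty>k^{-10}$, and \emph{tiny} otherwise. Since $\|\phi_i\|_\infty^2\le k\E\phi_i^2$, there are at most $k^{21}$ big items. For a final name $v$, let
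\[
\Phi_v(z)=\sum_{i\text{ tiny},\ u(i)=v}\phi_i(\eta(i)+z).
\]
Its Fourier coefficient at a nontrivial character $\chi$ is $(\Pi_\chi x^\chi)_v$, where $x_i^\chi=\hat\phi_i(\chi)\chi(\eta_0(i))$ for tiny $i$ and $x_i^\chi=0$ otherwise. We have $\sum_\chi\|x^\chi\|^2\le1$ and $\|x^\chi\|_\infty\le k^{-10}$. Call the stages \emph{good for $y$} if Lemma~\ref{lem:stages}(b) holds for every $x^\chi$, and Lemma~\ref{lem:stages}(a) holds for the list consisting of $I$ followed by the big items. This fails with probability at most $2^{-2P-2}$. When it holds,
\begin{equation}\label{eq:Phi}
\sum_v\E\Phi_v^2\le4\qquad\text{and}\qquad\max_v\|\Phi_v\|_\infty\le k^{-4}.
\end{equation}

We need the stages to be good for the random value $y=h|_I$. Define $\beta\in[k]^I$ as follows. If $i$ is the first item of $I$ with its final name, let $\beta_i=h(i)$. Otherwise let $\beta_i$ be a fresh uniform cell. Because of $T$, the vector $\beta$ is uniform and independent of the stages. By Lemma~\ref{lem:stages}(a), it differs from $h|_I$ in fewer than $R$ positions, except with probability $2^{-2P}$. By~\eqref{eq:R}, at most $(pk+1)^R\le2^P$ vectors are this close to $\beta$. A union bound over them shows that the stages are good for $h|_I$ with probability $1-2^{-P-1}$.

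Condition on such stages and on the values of $T$ on $u(I)$. This fixes $y$ and leaves $T$ $3P$-wise independent on the other names. Fewer than $R$ big items share a name with an earlier item of the list, and they contribute at most $RM=O(\sqrt p)$. The tiny items with names in $u(I)$ contribute at most $pk^{-4}$. Each other name $v$ contributes a function of $T(v)$ with mean zero, made of $\Phi_v$ and at most one big item. By~\eqref{eq:Phi}, these functions are bounded by $2/\sqrt p$ and have total variance $O(1)$. Bernstein's inequality bounds their sum by $O(\sqrt p)$ with probability $1-2^{-p-1}$.
\end{proof}

\begin{remark}
In~\cite{CLN}, the insertion-only assumption is used only in the analysis, to build small nets. Here the algorithm itself relies on it. The one-sided bound~\eqref{eq:onesided} has no term for the largest summand, so the filter notices frequent items with high probability even when they collide. The memory touched by an update then depends on the earlier counts. For both reasons, the lower bound of~\cite{LNN} does not apply.
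\end{remark}

\section{Strong tracking and smaller failure probabilities}\label{sec:strong}
Strong tracking follows by the usual union bound over scales.

\begin{proof}[Proof of Corollary~\ref{cor:strong}]
Use Theorem~\ref{thm:main}(i) with accuracy $\eps/2$ and failure probability $\delta/(2\log m+2)$. The logarithm of the inverse of this probability is $O(w)$. The algorithm is online, so its guarantee applies to every prefix of the stream. For each integer $0\le j\le\lceil2\log m\rceil$, apply it to the longest prefix with squared norm at most $2^j$. If $2^{j-1}<\|f^{(t)}\|^2\le2^j$, the error at time $t$ is at most $\eps2^{j-1}\le\eps\|f^{(t)}\|^2$.
\end{proof}

When $L>w$, the repetitions no longer fit in a word. We then keep their number polylogarithmic in $L$ by running filters in parallel.

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
We prove the guarantee of Theorem~\ref{thm:const} for $L>w$, with update time $\poly(\log L)$. The warm-up is handled as before.

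Let $M$ be a power of two in $[\log L,2\log L)$, and let $d'=M^4$ and $d=Md'$. Run $M$ independent filters on the whole stream, with parameters $(L/M,k/M,d')$ in place of $(L,k,d)$. Both sets of parameters give the same $s$, $q$ and $\Sigma$. Each filter uses a random polynomial over a field of characteristic two as its hash function, with independence $O(L/M+\log k)$. Call an update hot if at least $M/2$ filters do so, and let $f=r+c$ be the resulting split.

\emph{The split is balanced for the partition into single items.} By Lemma~\ref{lem:filter}, with probability $1-2^{-\Omega(L)}$ at least $3M/4$ filters produce balanced splits. Call them good. If $r'$ is the final retained vector of a good filter, then the vector $(r'_if_i)_i$ is a sum $a+b$ of nonnegative vectors with $\|a\|=O(\Sigma)$ and $\|b\|_1=O(\sqrt s\,\Sigma)$. To see this, let $b$ be its restriction to the cells in $J_0$.

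Each retained update is retained by at least $M/4$ good filters. Thus $r$ is at most $4/M$ times the sum of their vectors $r'$, and $(r_if_i)_i$ has such a decomposition too. Let $J_0$ index the $s$ largest entries of its $b$-part. The other entries of $b$ have Euclidean norm at most $\|b\|_1/\sqrt s$, so the split is balanced.

We can now apply Lemma~\ref{lem:trim} directly, with each item as its own cell, $y_i=r_i$, $z_i=f_i+c_i$ and $J_1=J_0$. Each of the $dq=k$ groups gets its own seed for $8$-wise independent signs. This tracks $\|f^{(t)}\|^2-\|c^{(t)}\|^2$ with error $O(\sqrt s\,\Sigma)$.

\emph{The hot stream is short.} Fix a set of $M/2$ filters and reveal them one at a time. At each step, apply Lemma~\ref{lem:filter} to the substream that is hot in all the filters revealed so far. With probability $1-2^{-\Omega(L)}$, at least $M/4$ of these applications succeed, and the others do not lengthen the substream. So at most $(d')^{-M/16}F+2F^{2/3}$ updates are hot in the whole set. There are at most $2^M\le L^2$ such sets. Hence $c$ has length at most $F/L$, and Lemma~\ref{lem:short} tracks its norm.

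\emph{Resources.} The $M$ filter hashes and the $d$ maps $H$ are polynomials of degree $O(L)$, with $O(L+M\log k)=O(k)$ coefficients in total. Evaluate them on batches of $s$ items, cutting each polynomial into pieces of $s$ coefficients and using (H2). This takes $\poly(\log L)$ field operations per item and $O(L)$ extra words. A field operation takes $O(\log^2w)=O(\log^2L)$ time (Appendix~\ref{app:lanes}). Each update changes $O(d)$ counters, and the output is recomputed in rounds as in Appendix~\ref{app:estimator}.
\end{proof}

\section{Conclusion}\label{sec:conclusion}
On long insertion-only streams, the $\ell_2$ norm can be tracked with polynomially small failure probability, optimal space and constant update time. Three questions remain.

First, is constant time possible for every $\delta$? Our algorithm for $\delta<2^{-w}$ pays for multipoint evaluation and for $\poly(\log L)$ repetitions. Second, can the warm-up be removed? A strong tracker is exact for the first $\Omega(\eps^{-1/2})$ steps, so it must recognize repeated items immediately. This calls for a constant-time dictionary with failure probability $\delta$, which batched hashing does not provide. Third, can the bound of~\cite{AY} be reduced to a constant when deletions are allowed?

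\appendix
\section{Implementation}
A computation that is described as running in the background is advanced by a constant number of steps at each update.

\subsection{Word-level arithmetic}\label{app:lanes}
We use packed arithmetic in the style of Fredman and Willard~\cite{FW}. Suppose that $W$ integers of $\ell$ bits lie in equally spaced \emph{lanes} of an $O(w)$-bit number, and that each lane has width $D\ge8W\ell$. Lanewise addition, subtraction and multiplication by a common integer take constant time. So does reduction by a fixed modulus, through multiplication by its reciprocal.

Lanewise multiplication also takes constant time. Multiplying by $\sum_{i<W}2^{2i\ell}$ and masking shifts lane $j$ by $2j\ell$ bits. Reducing modulo $2^D-1$ then gathers all the entries in one lane. Multiplying the result by a second packed number puts all the products $x_iy_j$ in lane $i$. We keep those with $i=j$ and realign them by one more multiplication and mask. Similar steps move the bits of an $\ell$-bit number $O(\log w)$ positions apart, or back, when $\ell^2\log w=O(w)$.

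For fields of characteristic two we take $\F_2[z]/(z^{2a}+z^a+1)$, with $a$ a power of three. Reduction by this trinomial takes a constant number of shifts and additions. If the bits are stored $O(\log w)$ positions apart, a product of polynomials over $\F_2$ is an integer product followed by a mask. Without this spacing, split each operand into $O(\log w)$ classes of positions and multiply the classes in pairs. This takes $O(\log^2w)$ time for operands of $O(w)$ bits.

\subsection{The hash function}\label{app:hash}
We complete the proof of Lemma~\ref{lem:hash}. The parameters of Section~\ref{sec:construct} satisfy
\[
p_j=O(8^j),\qquad \ell_{j-1}=O(8^{-j}w),\qquad 8^N=O(1+P/\ell^*)=O(L^{3/4}),
\]
where the last bound uses $L\le w$.

At stage $j$, pack $2^j$ names in one $O(w)$-bit number. The lanes are wide enough for constant-time field arithmetic, since $4^j\ell_{j-1}=O(w)$. Run the program of (H2) on all the lanes at once. One run hashes $2p_j2^j=O(16^N)=O(L)$ items. It takes $O(p_j\log^3p_j)$ time and at most that many words, which is $O(L)$. The cost per item is therefore $O(j^32^{-j})$.

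To pass to the next stage, merge the packed numbers in pairs, shifting one of each pair by half a lane. The running sums of the shifts are packed in the same way. Items are handled individually only before the first stage and after the last. Since $\sum_jj^32^{-j}=O(1)$, the stages take $O(k)$ time on $k$ items.

It remains to evaluate $T$. If $\log k>w^{1/4}$, then $2^{\ell^*}=k^{O(1)}$ and $P=O(\log^4k)$, so we use (H3). Otherwise $\ell^*=O(w^{1/4})$. Let $T$ be a random polynomial of degree less than $4P=O(w)$ over a field of characteristic two with $O(\ell^*)$-bit elements, and truncate its values to $\log k$ bits. With spaced bits, a polynomial of degree $O(w^{0.7})$ over this field fits in $O(1)$ words. Two such polynomials can be multiplied in constant time.

We evaluate $T$ at $B=\min\{4P,\lceil w^{1/3}\rceil\}$ points $v_1,\dots,v_B$ in $O(B)$ time. If $B<4P$, first reduce $T$ modulo $Q=\prod_i(Z-v_i)$. Computing $Q$ takes $O(B)$ time. Its reciprocal to precision $O(w^{0.7})$ takes $O(\log w)$ Newton steps~\cite[Chapter 9]{GG}. With the reciprocal, each of the $O(w^{0.3})$ blocks of $w^{0.7}$ coefficients of $T$ is absorbed into the remainder in constant time. We now have a polynomial of degree less than $B$, and we evaluate it by Horner's rule in $B$ lanes. The lanes fit because $B^2\ell^*\log w=O(w)$.

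\subsection{The estimator}\label{app:estimator}
We complete the proof of Lemma~\ref{lem:estimate}. The subcell and the sign $\sigma_i$ of an item are computed in constant time by (H1). Each cell also stores $d$ independent polynomials of degree $7$, as in (H1), which map the $d$-bit name of a subcell to its sign $\tau$ in each repetition. Their coefficients have $O(d)$ bits. We pack the coefficients of each degree in $d$ lanes, using $O(d^2)=O(w)$ bits. Multiplying these eight numbers by the powers of the name, adding and masking gives all $d$ signs in constant time.

Each cell keeps $2d$ packed counters of $O(\log L)$ bits. They hold its pending contributions to the two factors of $X_G$ in each repetition. When a cell has received $L$ updates, these counters are moved to a queue and cleared. A background process removes one entry from the queue every $L$ updates and adds it to the $2dq=2k$ group counters. Each map $H$ is a random polynomial of degree less than $2s$ modulo a prime larger than $k$, reduced modulo $q$. So one entry takes $O(ds)=O(L)$ time. Any $t$ consecutive updates create at most $k+t/L$ entries, so the queue has length $O(k)$.

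To publish estimates, divide the updates into rounds of $k^2$. Keep two copies of the counters and the queue, used in alternate rounds. During each round, a background process adds everything from the previous round to a master table and clears that copy. It then computes the outputs of the repetitions and their median by linear-time selection. This takes $O(kL)=O(k^2)$ time. The published value is the exact output of the estimator on a prefix that ends at most $2k^2$ updates earlier.

\section{Tracking a short stream}\label{app:short}
\begin{proof}[Proof of Lemma~\ref{lem:short}]
Cut the stream into blocks of $L$ updates. From each block $B$, choose the item at a uniformly random position, and let $n_B$ be the number of its occurrences in $B$. After $N$ blocks, let $y$ be the frequency vector of the chosen items, and put
\[
G_N=L^2(\|y\|^2-N)+L\sum_Bn_B .
\]
Let $c_B$ be the frequency vector of block $B$. The first term has expectation $\sum_{B\ne B'}\langle c_B,c_{B'}\rangle$, and the second has expectation $\sum_B\|c_B\|^2$. Thus $\E G_N=\|c^{(NL)}\|^2$.

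Changing the choice in block $B$ changes $G_N$ by at most $3L^2\max_{i\in B}c_i$. Also, $\sum_B\max_{i\in B}c_i^2\le\sum_ic_i^3\le F^{3/2}$. By McDiarmid's inequality and $F\ge k^{16}$,
\[
\Pr\bigl[|G_N-\E G_N|>F/k\bigr]\le2\exp\Bigl(-\frac{2\sqrt F}{9L^4k^2}\Bigr)\le2\exp(-F^{1/8}).
\]
So with probability $1-2^{-L}$, all the $G_N$, of which there are at most $F$, have error at most $F/k$. In that case $L^2\|y\|^2\le G_N+L^2N\le3F$, because $NL\le F/L$.

Feed the chosen items to the algorithm of Lemma~\ref{lem:CLN}, and use its estimate in place of $\|y\|^2$. This adds error $O(\sqrt{L/k})L^2\|y\|^2=O(F\sqrt{L/k})$. The work for one block takes $O(L)$ time, and is done in the background during the next block.
\end{proof}

\begin{thebibliography}{MRRR14}
\small
\bibitem[AMS96]{AMS} N. Alon, Y. Matias and M. Szegedy. The space complexity of approximating the frequency moments. STOC 1996.
\bibitem[AY20]{AY} J. Alman and H. Yu. Faster update time for turnstile streaming algorithms. SODA 2020. arXiv:1911.01351.
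\bibitem[BCI+17]{BPTree} V. Braverman, S. Chestnut, N. Ivkin, J. Nelson, Z. Wang and D. Woodruff. BPTree: an $\ell_2$ heavy hitters algorithm using constant memory. PODS 2017.
\bibitem[BDW16]{BDW} A. Bhattacharyya, P. Dey and D. Woodruff. An optimal algorithm for $\ell_1$-heavy hitters in insertion streams and related problems. PODS 2016.
\bibitem[BZ25]{BZ} M. Braverman and O. Zamir. Optimality of frequency moment estimation. STOC 2025. arXiv:2411.02148.
\bibitem[CCF02]{CCF} M. Charikar, K. Chen and M. Farach-Colton. Finding frequent items in data streams. ICALP 2002.
\bibitem[CLN19]{CLN} C.-N. Chou, Z. Lei and P. Nakkiran. Tracking the $\ell_2$ norm with constant update time. APPROX/RANDOM 2019. arXiv:1807.06479.
\bibitem[CRSW13]{CRSW} L. E. Celis, O. Reingold, G. Segev and U. Wieder. Balls and bins: smaller hash families and faster evaluation. \emph{SIAM J. Comput.} 42, 2013.
\bibitem[Die96]{Dietz} M. Dietzfelbinger. Universal hashing and $k$-wise independent random variables via integer arithmetic without primes. STACS 1996.
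\bibitem[FW93]{FW} M. Fredman and D. Willard. Surpassing the information theoretic bound with fusion trees. \emph{J. Comput. Syst. Sci.} 47, 1993.
\bibitem[GG13]{GG} J. von zur Gathen and J. Gerhard. \emph{Modern Computer Algebra}, third edition. Cambridge University Press, 2013.
\bibitem[GKM15]{GKM} P. Gopalan, D. Kane and R. Meka. Pseudorandomness via the discrete Fourier transform. FOCS 2015.
\bibitem[JR04]{JR} S. Janson and A. Ruci\'nski. The deletion method for upper tail estimates. \emph{Combinatorica} 24, 2004.
\bibitem[KMN11]{KMN} D. Kane, R. Meka and J. Nelson. Almost optimal explicit Johnson--Lindenstrauss families. RANDOM 2011.
\bibitem[KNPW11]{KNPW} D. Kane, J. Nelson, E. Porat and D. Woodruff. Fast moment estimation in data streams in optimal space. STOC 2011.
\bibitem[LNN15]{LNN} K. G. Larsen, J. Nelson and H. L. Nguyen. Time lower bounds for nonadaptive turnstile streaming algorithms. STOC 2015.
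\bibitem[M\'or76]{Moricz} F. M\'oricz. Moment inequalities and the strong laws of large numbers. \emph{Z. Wahrscheinlichkeitstheorie verw. Gebiete} 35, 1976.
\bibitem[MRRR14]{MRRR} R. Meka, O. Reingold, G. Rothblum and R. Rothblum. Fast pseudorandomness for independence and load balancing. ICALP 2014.
\bibitem[RKA16]{RKA} P. Roy, A. Khan and G. Alonso. Augmented Sketch: faster and more accurate stream processing. SIGMOD 2016.
\bibitem[RV13]{RV} M. Rudelson and R. Vershynin. Hanson--Wright inequality and sub-gaussian concentration. \emph{Electron. Commun. Probab.} 18, 2013.
\bibitem[Sie04]{Siegel} A. Siegel. On universal classes of extremely random constant-time hash functions. \emph{SIAM J. Comput.} 33, 2004.
\bibitem[SWZ26]{SWZ} W. Swartworth, D. Woodruff and S. Zhou. High probability streaming lower bounds for $F_2$ estimation. arXiv:2609.17286, 2026.
\bibitem[Tho13]{Thorup} M. Thorup. Simple tabulation, fast expanders, double tabulation, and high independence. FOCS 2013. arXiv:1311.3121.
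\bibitem[TZ04]{TZ} M. Thorup and Y. Zhang. Tabulation based 4-universal hashing with applications to second moment estimation. SODA 2004.
\bibitem[Yur76]{Yur} V. Yurinskii. Exponential inequalities for sums of random vectors. \emph{J. Multivariate Anal.} 6, 1976.
\end{thebibliography}

\end{document}
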